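\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\lf}{\mathcal{L}_f}

\title[The chaos decomposition of nodal volumes by a rotation]{The chaos decomposition of Gaussian nodal volumes by a rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Stecconi and Todino for the Wiener--It\^o chaos components of the nodal measure of a $\mathcal C^2$ Gaussian field on a compact Riemannian manifold, possibly with boundary. If the field is divided by an independent copy of itself, every level set of the ratio is distributed as the nodal set, up to a negligible set. One application of the coarea formula then gives all chaos components at once, as Taylor coefficients of an elementary function. The argument uses no expansion or regularization of the Dirac delta, and it does not assume the Kac--Rice formula. An appendix gives an elementary proof that the nodal volume is square integrable.
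\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notations}
\begin{enumerate}[(i)]
\item We set $\N=\{0,1,2,\dots\}$. The Hermite polynomials $H_q$ are given by
\begin{equation}\label{eq:hermite}
e_t(z):=e^{tz-t^2/2}=\sum_{q\in\N}H_q(z)\frac{t^q}{q!}.
\end{equation}
\item On a Riemannian manifold $(M,g)$, we write $\|\cdot\|$ for the norm of vectors and covectors, $\Vol^k$ for the $k$-dimensional Hausdorff measure, and $dx$ for the volume measure.
\item The unit sphere $S(T_xM)$ of $g_x$ carries its surface measure $du$, which is the counting measure if $\dim M=1$. We put $s_n:=\Vol^n(S^n)=2\pi^{\frac{n+1}2}/\Gamma(\frac{n+1}2)$.
\end{enumerate}

\subsection{Main result}

\subsubsection{Assumptions on the field}\label{sec:ass}
Throughout, $M$ is a compact $\mathcal C^2$ manifold of dimension $n\ge1$, with or without boundary, and $g$ is a $\mathcal C^1$ Riemannian metric. The field $f\colon M\to\R$ is centered Gaussian, has $\mathcal C^2$ paths, and satisfies
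\begin{equation}\label{eq:ass}
\E\{f(x)^2\}=1,\qquad \|u\|_{g^f}^2:=\E\{\langle d_xf,u\rangle^2\}>0
\end{equation}
for all $x\in M$ and $0\ne u\in T_xM$. No relation between $\|\cdot\|_{g^f}$ and $g$ is required. Differentiating the first identity shows that $f(x)$ and $d_xf$ are independent for each $x$.

\subsubsection{Gaussian nodal volumes}
The \emph{nodal measure} assigns to a Borel set $A\subset M$ the random variable
\[
\lf(A):=\Vol^{n-1}\big(f^{-1}(0)\cap A\big).
\]
It is square integrable, so it has a chaos decomposition. This preliminary fact is known \cite{GS}, and we reprove it in Appendix~\ref{app}.

\subsubsection{Chaos decomposition}
Fix a closed space $\mathcal G\subset L^2$ of centered, jointly Gaussian variables containing every $f(x)$, and hence every $\langle d_xf,u\rangle$. The $q^{th}$ chaos $W_q$ is the closed span of the variables $H_q(\gamma)$, where $\gamma\in\mathcal G$ has variance one. Wiener's theorem \cite[Thm.~2.2.4]{NP} is the orthogonal decomposition
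\begin{equation}\label{eq:wiener}
L^2(\sigma(\mathcal G))=\bigoplus_{q\in\N}W_q .
\end{equation}
We denote by $\lf(A)[q]$ the projection of $\lf(A)$ onto $W_q$.

\subsubsection{Main formula}
We prove the following statement, which is \cite[Thm.~1.2]{ST} with its original hypotheses.

\begin{theorem}[Stecconi--Todino]\label{thm:main}
Let $M$, $g$ and $f$ be as in Section~\ref{sec:ass}, and let $A\subset M$ be a Borel set. For every $q\in\N$,
\begin{equation}\label{eq:main}
\lf(A)[q]=\sum_{\substack{a,b\in\N\\2a+2b=q}}\frac{\Theta(a,b)}{s_n}\int_A\int_{S(T_xM)}
H_{2a}(f(x))\,H_{2b}\!\left(\frac{\langle d_xf,u\rangle}{\|u\|_{g^f}}\right)\|u\|_{g^f}\,du\,dx,
\end{equation}
where
\[
\Theta(a,b)=\frac{(-1)^{a+b-1}}{2^{a+b}(2b-1)\,a!\,b!}.
\]
For odd $q$ the sum is empty and the component vanishes.
\end{theorem}

\subsubsection{Comparison with the original proof}
The proof in \cite{ST} writes $\lf(dx)=\delta_0(f(x))\|d_xf\|\,dx$, expands each factor in a Hermite series, multiplies the two series and integrates term by term. The series of $\delta_0$ diverges in $L^2$, so these operations need a justification. For this, \cite{ST} refers to a method developed for particular models, as in \cite{KL,MPRW}: regularize $\delta_0$, prove that the regularized volumes converge in $L^2$, and pass to the limit in each chaos.

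Here the divergent series, the regularization and the $L^2$ limit are replaced by a single exact identity, Equation~\eqref{eq:path}. We only test $\lf(A)$ against the exponentials $e_t(\gamma)$, so neither factor has to be decomposed into chaoses.

Two elementary ingredients are shared with \cite{ST}. One is the expression of a norm as a spherical average, which dictates the shape of \eqref{eq:main}. The other is the use of $r\mapsto\E|Y+r|$, with $Y\sim\mathcal N(0,1)$, as a generating function.

We quote four classical results without proof: Wiener's theorem, the coarea formula and, in the appendix, the area formula and Fernique's theorem.

\section{Motivations and related results}

\subsection{Why a rotation}
Applied to $f$, the coarea formula computes an average of the volumes of the level sets $\{f=r\}$. Their law depends on $r$, and isolating $r=0$ takes a limit and a continuity argument. Now let $\tilde f$ be an independent copy of $f$. Away from the zeros of $\tilde f$, the level set $\{f/\tilde f=\tan\theta\}$ is the nodal set of $f\cos\theta-\tilde f\sin\theta$, and this field has the law of $f$ for every $\theta$. In expectation, the average over the levels of the ratio is therefore already the quantity we want.

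\subsection{Related results}
Chaos expansions of level functionals by regularization appear in \cite{KL,MPRW} and, more recently, in \cite{Gass}. For spherical harmonics, an equivalent of \eqref{eq:main} in terms of Laguerre polynomials is given in \cite{MRT}. Theorem~\ref{thm:main} is applied to Riemannian random waves in \cite{ST2}.

The closest precedent for our strategy is the work of Letendre and Puchol \cite[Sec.~6.3]{LP}. They identify the chaos components of the volume of Kostlan zero sets by invoking a Kac--Rice formula with a random weight. Lemma~\ref{lem:rot} below is such a formula, and its statement is not new; see \cite[Ch.~6]{AW} and \cite{AAL} for general versions. In those references, most of the effort goes into passing from almost every level to a prescribed one. The rotation removes that step, but only for the zero level of a centered field.

Rotating a Gaussian vector against an independent copy is the device of Maurey and Pisier \cite{Pisier}. Rotation invariance also underlies the integral-geometric count of real zeros by Edelman and Kostlan \cite{EK}.

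General moment bounds for nodal volumes are proved in \cite{GS}, by Kergin interpolation, and in \cite{AL}, by multijets. Our appendix follows instead the elementary approach of \cite{NW,AADLM}: restrict the field to lines, and use that nearby zeros force it to be small. Under \eqref{eq:ass}, the criterion of \cite{AADLM} just misses the second moment. We reach it by counting the gaps between zeros at each dyadic scale separately.

\section{The chaos expansion of the nodal volume}

\subsection{Rotating the field}
We use the coarea formula \cite[3.2.12, 3.2.22]{Federer} in the following form. If $U\subset M$ is open, $\vartheta\in\mathcal C^1(U)$ and $w\ge0$ is Borel, then
\begin{equation}\label{eq:coarea}
\int_\R\int_{\vartheta^{-1}(\theta)}w\,d\Vol^{n-1}\,d\theta=\int_Uw(x)\,\|d_x\vartheta\|\,dx.
\end{equation}

\begin{lemma}\label{lem:rot}
Let $\gamma\in\mathcal G$ and put $\gamma^x:=\gamma-\E\{\gamma f(x)\}f(x)$. For every Borel function $F\colon\R\to[0,\infty)$ and every Borel set $A\subset M$,
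\[
\E\{F(\gamma)\,\lf(A)\}=\frac1{\sqrt{2\pi}}\int_A\E\{F(\gamma^x)\,\|d_xf\|\}\,dx.
\]
\end{lemma}

\begin{proof}
Let $(\tilde f,\tilde\gamma)$ be an independent copy of $(f,\gamma)$. For any $V$ depending linearly on $(f,\gamma)$, put
\[
V_\theta:=V\cos\theta-\tilde V\sin\theta,\qquad |\theta|<\tfrac\pi2 .
\]
For fixed $\theta$, this has the same law as $V$. On the open set $U:=\{\tilde f\ne0\}$ define
\[
\vartheta:=\arctan(f/\tilde f),\qquad R:=(f^2+\tilde f^2)^{1/2}.
\]
The zero set of $f_\theta$ is $\vartheta^{-1}(\theta)\cup\{f=\tilde f=0\}$. The second piece is a.s.\ $\Vol^{n-1}$-negligible. Indeed, $\lf$ is a finite random measure independent of $\tilde f$, and $\PP\{\tilde f(x)=0\}=0$ for each $x$, so Tonelli's theorem gives $\E\{\lf(M\smallsetminus U)\}=0$.

Since $d\vartheta=(\tilde f\,df-f\,d\tilde f)/R^2$ and $(\tilde f,f)=\pm R(\cos\vartheta,\sin\vartheta)$, we have $\|d_x\vartheta\|=\|(d_xf)_{\vartheta(x)}\|/R(x)$. Thus \eqref{eq:coarea}, with $w(x)=1_A(x)F(\gamma_{\vartheta(x)})$, gives almost surely
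\begin{equation}\label{eq:path}
\int_{-\pi/2}^{\pi/2}F(\gamma_\theta)\,\mathcal L_{f_\theta}(A)\,d\theta
=\int_{A\cap U}\frac{F(\gamma_{\vartheta(x)})\,\|(d_xf)_{\vartheta(x)}\|}{R(x)}\,dx.
\end{equation}

We take expectations, again by Tonelli's theorem. The left side gives $\pi\,\E\{F(\gamma)\lf(A)\}$. On the right, fix $x$, which lies in $U$ almost surely. Since $f_{\vartheta(x)}(x)=0$, we have $\gamma_{\vartheta(x)}=(\gamma^x)_{\vartheta(x)}$. The vector $V:=(\gamma^x,d_xf)$ is uncorrelated with $f(x)$, so $(V,\tilde V)$ is independent of the pair $(f(x),\tilde f(x))$. Conditionally on that pair, $\vartheta(x)$ and $R(x)$ are constants and $V_{\vartheta(x)}$ has the law of $V$. The integrand therefore has expectation
\[
\E\{1/R(x)\}\cdot\E\{F(\gamma^x)\|d_xf\|\}.
\]
In polar coordinates, $\E\{1/R(x)\}=\int_0^\infty e^{-r^2/2}\,dr=\sqrt{\pi/2}$. Dividing by $\pi$ proves the lemma.
\end{proof}

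\subsection{The constants}
Each hemisphere of $S^{n-1}$ projects onto the unit ball $B^{n-1}$ with Jacobian $|u_1|$. Hence $\int_{S^{n-1}}|u_1|\,du=2\Vol^{n-1}(B^{n-1})=s_n/\pi$, and by rotation invariance
\begin{equation}\label{eq:norm}
\|\xi\|=\frac\pi{s_n}\int_{S(T_xM)}|\langle\xi,u\rangle|\,du,\qquad\xi\in T_x^*M.
\end{equation}

Next, let $\psi(r):=\sqrt{\pi/2}\;\E|Y+r|$, where $Y\sim\mathcal N(0,1)$. Then $\psi(0)=1$ and $\psi'(r)=\sqrt{\pi/2}\;\E\{\operatorname{sign}(Y+r)\}=\int_0^re^{-y^2/2}\,dy$. Integrating the exponential series twice gives
\begin{equation}\label{eq:theta}
\psi(r)=\sum_{b\in\N}\frac{(-1)^{b-1}r^{2b}}{2^b(2b-1)\,b!},
\qquad\text{so}\qquad
e^{-\alpha^2/2}\psi(\beta)=\sum_{a,b\in\N}\Theta(a,b)\,\alpha^{2a}\beta^{2b}.
\end{equation}
Both series converge absolutely and uniformly on bounded sets.

\subsection{Proof of Theorem \ref{thm:main}}
Fix $\gamma\in\mathcal G$ of variance one. For $x\in M$ and $u\in S(T_xM)$, set
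\[
X:=f(x),\qquad Y:=\frac{\langle d_xf,u\rangle}{\|u\|_{g^f}},\qquad
\alpha:=\E\{\gamma X\},\qquad\beta:=\E\{\gamma Y\}.
\]
The variables $X$ and $Y$ are independent standard Gaussians. We can write $\gamma^x=\beta Y+Z$, where $Z$ is centered Gaussian, independent of $Y$, and has variance $1-\alpha^2-\beta^2$. Integrating out $Z$ and completing the square, we find for $t\in\R$ that
\[
\E\{e_t(\gamma^x)|Y|\}=e^{-t^2\alpha^2/2}\,\E\{e_{t\beta}(Y)|Y|\}=e^{-t^2\alpha^2/2}\,\E|Y+t\beta|.
\]
Lemma~\ref{lem:rot} with $F=e_t$, together with \eqref{eq:norm}, now gives
\begin{equation}\label{eq:gen}
\E\{e_t(\gamma)\,\lf(A)\}=\frac1{s_n}\int_A\int_{S(T_xM)}e^{-t^2\alpha^2/2}\,\psi(t\beta)\,\|u\|_{g^f}\,du\,dx.
\end{equation}

Both sides can be expanded in powers of $t$. On the left, the series \eqref{eq:hermite} for $e_t(\gamma)$ converges in $L^2$. On the right, we use \eqref{eq:theta} and the boundedness of $\alpha$, $\beta$ and $\|u\|_{g^f}$. Comparing the coefficients of $t^q$ yields
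\begin{equation}\label{eq:test}
\E\{H_q(\gamma)\,\lf(A)\}=q!\sum_{2a+2b=q}\frac{\Theta(a,b)}{s_n}\int_A\int_{S(T_xM)}\alpha^{2a}\beta^{2b}\,\|u\|_{g^f}\,du\,dx.
\end{equation}

Let $Q$ denote the right side of \eqref{eq:main}. Its integrands are bounded in $L^2$ uniformly in $(x,u)$. So $Q\in L^2(\sigma(\mathcal G))$, and inner products with $Q$ can be taken under the integrals. Differentiating the identity $\E\{e_t(\gamma)e_y(X)e_z(Y)\}=e^{t(y\alpha+z\beta)}$ at $t=y=z=0$ gives
\begin{equation}\label{eq:triple}
\E\{H_p(\gamma)H_i(X)H_j(Y)\}=
\begin{cases}p!\,\alpha^i\beta^j&\text{if }p=i+j,\\0&\text{otherwise.}\end{cases}
\end{equation}
Recall that $\gamma$ was arbitrary. By \eqref{eq:triple}, $Q$ is orthogonal to $W_p$ for all $p\ne q$, so $Q\in W_q$ by \eqref{eq:wiener}. By \eqref{eq:test} and \eqref{eq:triple}, $\lf(A)-Q$ is orthogonal to $W_q$. Hence $Q=\lf(A)[q]$. \qed

\begin{remark}
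This section uses only that $f$ has $\mathcal C^1$ paths, satisfies \eqref{eq:ass}, and has a square integrable nodal volume. Second derivatives enter only in the appendix.
\end{remark}

\appendix

\section{Square integrability of the nodal volume}\label{app}

The following lemma shows that the objects in Theorem~\ref{thm:main} are well defined. Its proof does not depend on the previous section.

\begin{lemma}
Under the assumptions of Section~\ref{sec:ass}, $\lf$ is a random measure and $\E\{\lf(M)^2\}<\infty$.
\end{lemma}

\begin{proof}
\emph{Measurability.} Let $B\subset M$ be compact. An open cover of $f^{-1}(0)\cap B$ remains a cover when $f$ is slightly perturbed in $\mathcal C^0(M)$. So the Hausdorff premeasures of this set, defined through open covers, are upper semicontinuous in $f$, and $f\mapsto\lf(B)$ is Borel. Once $\lf(M)$ is known to be a.s.\ finite, the monotone class theorem extends measurability to all Borel sets.

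\smallskip
\emph{Reduction to a cube.} Finitely many closed coordinate cubes cover $M$, and on each of them $g$ is comparable to the Euclidean metric. We may thus take $M=[0,1]^n$, with the Euclidean metric. By \eqref{eq:ass} and compactness, the vectors $(f(x),\nabla f(x))$ and $(f(x),\partial_if(x))$ have densities bounded uniformly in $x$.

Let $K:=\max_M(\|\nabla f\|+\|\nabla^2f\|)$. Fernique's theorem \cite[Thm.~2.8.5]{Bogachev} says that a continuous seminorm of a Gaussian vector in a separable Banach space has a Gaussian tail. Hence $\PP\{K>j\}\le Ce^{-cj^2}$. Here and below, $c,C>0$ depend only on $n$ and the law of $f$.

\smallskip
\emph{Reduction to segments.} We first recall Bulinskaya's argument. Suppose that $(f,\nabla f)$ vanishes somewhere and that $K\le j$. Then $\|(f,\nabla f)\|\le Cj2^{-j}$ at some point of the grid $M\cap2^{-j}\mathbb Z^n$. Therefore $(f,\nabla f)$ has a zero with probability at most
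\[
\PP\{K>j\}+C2^{jn}(j2^{-j})^{n+1},
\]
which tends to $0$ as $j\to\infty$.

So $f^{-1}(0)$ lies a.s.\ in a $\mathcal C^1$ hypersurface, with unit normal $\nu$. Let $N_i(y)$ be the number of zeros of $f$ on the segment parallel to the $i^{th}$ axis over $y\in[0,1]^{n-1}$. The projection along that axis has Jacobian $|\nu_i|$ on the hypersurface, and $\sum_i|\nu_i|\ge1$. By the area formula \cite[3.2.20]{Federer},
\begin{equation}\label{eq:lines}
\lf(M)\le\sum_{i=1}^n\int_{f^{-1}(0)}|\nu_i|\,d\Vol^{n-1}=\sum_{i=1}^n\int_{[0,1]^{n-1}}N_i(y)\,dy.
\end{equation}

\smallskip
\emph{Zeros on a segment.} Let $h\colon[0,1]\to\R$ be the restriction of $f$ to one of these segments, and let $N$ be its number of zeros. For integers $j\ge1$ and $0<k<2^j$, consider the event
\[
E_{j,k}:=\big\{|h(k2^{-j})|\le4K4^{-j},\ \ |h'(k2^{-j})|\le2K2^{-j}\big\}.
\]
The density bound gives $\PP(E_{j,k})\le\PP\{K>j\}+Cj^28^{-j}$, and the first term can be absorbed in the second.

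Let $z<z'$ be two zeros of $h$, and choose $j\ge1$ with $2^{-j}<z'-z\le2^{1-j}$. By Rolle's theorem $h'$ vanishes in $(z,z')$, so $|h'|\le2K2^{-j}$ and $|h|\le4K4^{-j}$ on that interval. The interval contains a point $k2^{-j}$, and so $E_{j,k}$ occurs. Disjoint intervals give distinct pairs $(j,k)$, and any $m$ zeros bound $m-1$ disjoint open intervals. Hence $N\le1+\sum_{j,k}1_{E_{j,k}}$, and
\[
\|N\|_{L^2}\le1+\sum_{j,k}\PP(E_{j,k})^{1/2}\le1+C\sum_{j\ge1}j\,2^{-j/2}<\infty .
\]
This bound is the same for all segments, so \eqref{eq:lines} and Minkowski's inequality complete the proof.
\end{proof}

\end{document}
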